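# Quasisymmetric rigidity of Weierstrass-type graphs and non-conformal repelling curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau$ be an expanding circle map and let $\lambda,g$ be functions with $1/|\tau'|<\lambda<1$, all of class $C^r$, $r>1$. The graph of the Weierstrass-type function $\sum_n\lambda^n(x)g(\tau^nx)$ is the repeller of a skew product. We prove that, unless it is smooth, any arc of this graph, regarded as a metric space up to quasisymmetry, determines the skew product up to iterates, finite covers and $C^r$ conjugacy. This follows from a dichotomy for repelling Jordan curves of surface maps: such a curve is either a quasicircle or rigid. The dichotomy holds for all dominated curves, and for an open class without domination that includes non-holomorphic perturbations of quadratic Julia sets. We also show that the graph of the classical Weierstrass function determines both of its real parameters $\lambda$ and $b$, and we find all its quasisymmetries when $b$ is an integer and $\lambda b\ge6$.

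## 1. Introduction

### 1.1. Motivation and preceding results

Fix $1<r<\infty$, and put $\alpha:=\min\{r,2\}-1$ and $\mathbb T:=\mathbb R/\mathbb Z$. Let $\tau:\mathbb T\to\mathbb T$, $\lambda:\mathbb T\to(0,1)$ and $g:\mathbb T\to\mathbb R$ be of class $C^r$ with $\lambda|\tau'|>1$. The graph of
$$W(x):=\sum_{n=0}^\infty\lambda^n(x)\,g(\tau^nx),\qquad\lambda^n(x):=\lambda(x)\cdots\lambda(\tau^{n-1}x),$$
is the set of points with bounded orbit under
$$G(x,y):=\Big(\tau(x),\frac{y-g(x)}{\lambda(x)}\Big).\tag{1.1}$$

The relation between the geometry of this graph and the dynamics of $G$ has been studied mainly through dimension. Bedford [2] proved that, if $W$ is not smooth, the box dimension is the zero of $s\mapsto P((1-s)\log|\tau'|+\log\lambda)$. Building on Ledrappier [12] and Barański, Bárány and Romanowska [1], Otani [15] obtained the same value for the Hausdorff dimension under a condition on the strong stable directions. Shen [18] and Ren and Shen [17] treated the cosine and all analytic $g$, for linear $\tau$ and constant $\lambda$. Li, Pan, Tong and Xu [13] have now proved the dimension formula for all dominated, non-integrable surface repellers. For non-integer frequencies see Liu [14] and the work of Iuzhakov described there.

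The dimension is a single number, and it does not depend on $g$. We ask how much of the system is recorded by the metric geometry of the graph. A homeomorphism $f$ between metric spaces is *quasisymmetric* if there is a homeomorphism $\eta$ of $[0,\infty)$ with
$$\frac{\operatorname{dist}(fx,fy)}{\operatorname{dist}(fx,fz)}\le\eta\Big(\frac{\operatorname{dist}(x,y)}{\operatorname{dist}(x,z)}\Big)\qquad(x\ne z).$$
This class contains the bi-Lipschitz maps and the restrictions of quasiconformal homeomorphisms of the plane. In general it does not preserve dimension.

For conformal systems very little is recorded. Their repelling Jordan curves are quasicircles, that is, quasisymmetric images of the round circle. Even their bi-Lipschitz type is determined by the dimension, by Falconer and Marsh [8]. We show that in the non-conformal case essentially the whole system is recorded.

**Remark 1.1.** The closest earlier result is due to Käenmäki, Ojala and Rossi [10]. They showed that a quasisymmetric map between horizontal self-affine carpets is quasi-Lipschitz and forces equality of dimensions. Rigidity theorems of the strength proved here are known for Sierpiński carpets, by Bonk and Merenkov [6] and Bonk, Lyubich and Merenkov [5]. They rest on the configuration of peripheral circles, which has no counterpart for a Jordan curve.

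### 1.2. Main results

Objects belonging to a second system carry a tilde. The quasisymmetric maps below are not assumed to respect the dynamics.

**Theorem 1.** *Suppose that $W$ and $\tilde W$ are not $C^1$. The following are equivalent.*

1. *Some arc of $\operatorname{graph}(W)$ is quasisymmetrically equivalent to some arc of $\operatorname{graph}(\tilde W)$.*
2. *There are $p,q,l,k\ge1$ and a $C^r$ diffeomorphism*
$$\Phi:(\mathbb R/p\mathbb Z)\times\mathbb R\to(\mathbb R/q\mathbb Z)\times\mathbb R,\qquad\Phi(x,y)=(\varphi(x),a(x)y+c(x)),$$
*which conjugates a lift of $G^l$ to a lift of $\tilde G^k$.*

The skew product form is not essential. Let $\Gamma$ be a Jordan curve in the plane or the cylinder, and let $G$ be a $C^r$ map near $\Gamma$ with $G(\Gamma)=\Gamma$. Denote the singular values of $DG^n(p)$ by $s_n(p)\le S_n(p)$. We call $\Gamma$ a *repelling curve* if $s_n\to\infty$ uniformly on $\Gamma$. We consider two classes.

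* **(D)** *Dominated:* $s_n/S_n\le C\kappa^n$ on $\Gamma$ for some $C$ and $\kappa<1$.
* **(T)** *Bunched and twisting:* $S_n/s_n^{1+\alpha}\to0$ uniformly on $\Gamma$, and some periodic point in $\Gamma$ has a multiplier whose argument is not in $\frac\pi4\mathbb Z$.

In case (D), each backward orbit of a point determines a strong stable direction and a strong stable fibre for the inverse branches. We call $\Gamma$ *non-integrable* if two backward orbits of some point give different directions. A *virtual conjugacy* is a homeomorphism between finite covers of $\Gamma$ and $\tilde\Gamma$ that conjugates a lift of an iterate of $G$ to a lift of an iterate of $\tilde G$.

**Theorem 2.** *Let $\Gamma,\tilde\Gamma$ be repelling curves that are not quasicircles, both of class (D) or both of class (T). They contain quasisymmetrically equivalent arcs if and only if there is a locally bi-Lipschitz virtual conjugacy between them. In case (T), and in case (D) if both curves are non-integrable, this conjugacy can be chosen to be locally the restriction of a $C^r$ diffeomorphism.*

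**Remark 1.2.** Let $c$ lie in the main cardioid, and suppose that the multiplier of the repelling fixed point of $z^2+c$ has argument outside $\frac\pi4\mathbb Z$. By structural stability, every $C^2$ map that is $C^1$-close to $z^2+c$ has a repelling curve of class (T). By Proposition 2.3 this curve is a quasicircle exactly when $S_n/s_n$ is bounded. So a single periodic point with multipliers of different moduli makes it rigid.

The next result describes each individual quasisymmetric map. A point of a dominated curve is a *crossing point* if, for some strong stable fibre through it, the two half-arcs at that point lie locally on opposite closed sides of the fibre.

**Theorem 3.** *Let $\Gamma,\tilde\Gamma$ be of class (D), and suppose that $\Gamma$ has no crossing point. Then every quasisymmetric embedding of an arc of $\Gamma$ into $\tilde\Gamma$ is locally the composition of an iterate of $G$, a locally bi-Lipschitz virtual conjugacy and an inverse branch of an iterate of $\tilde G$. If both curves are non-integrable, or both are Weierstrass-type graphs, it is locally the restriction of a $C^r$ diffeomorphism.*

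The hypothesis on crossing points cannot be dropped; see Remark 6.2. Finally, for real $b>1$, $1/b<\lambda<1$ and arbitrary phases $\theta=(\theta_n)$, let
$$W_{\lambda,b,\theta}(x):=\sum_{n=0}^\infty\lambda^n\cos(2\pi b^nx+\theta_n).$$

**Theorem 4.**

1. *If the graphs of $W_{\lambda,b,\theta}$ and $W_{\tilde\lambda,\tilde b,\tilde\theta}$ contain quasisymmetrically equivalent arcs, then $\lambda=\tilde\lambda$ and $b=\tilde b$.*
2. *Let $b$ be an integer, $\lambda b\ge6$ and $W=W_{\lambda,b,0}$. The quasisymmetric embeddings of arcs of $\operatorname{graph}(W)\subset\mathbb R^2$ into $\operatorname{graph}(W)$ are exactly the maps induced by*
$$x\mapsto\pm b^kx+c,\qquad k\in\mathbb Z,\quad2c\in\mathbb Z[1/b].$$

Thus in part 2 the quasisymmetry group of the graph contains the Baumslag–Solitar group $BS(1,b)$ with index two.

**Remark 1.3.** Several ideas are borrowed. The scheme of rescaling a map, proving that the rescalings stabilise and deducing a functional equation comes from [5, 6]; see also [21]. The chaining in Section 3 adapts the fact that quasisymmetric maps preserving parallel fibres are bi-Lipschitz [16, Section 15], [11], [7]. Proposition 2.1 is a non-stationary linearisation in the spirit of [9]. Lemma 4.1 is modelled on the Zassenhaus lemma, and Lemma 5.2 uses Brody–Zalcman rescaling. The new ingredient is that stabilisation is forced by the oscillation of one real function along the curve.

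**Remark 1.4.** We work with data that are smooth on the circle, as in [2]. We do not treat the piecewise smooth data of [15], or repelling curves outside (D) and (T).

## 2. Preliminaries

We use the following conventions.

* Constants in $\lesssim$ and $\asymp$ may depend on the systems, on the quasisymmetric map, and on a fixed compact range of the real parameter.
* Intervals are non-degenerate. For $U$ with values in $\mathbb R^m$, let $\operatorname{osc}_KU:=\operatorname{diam}U(K)$.
* We write $U\cong V$ if $U$ and $V$ differ by an invertible affine map of $\mathbb R^m$.
* For a non-constant real function $U$ on a compact interval $K$, let $U^K:[0,1]\to[0,1]$ be the surjection obtained by increasing affine changes of domain and range.
* A *rough family* is a compact set $\mathcal Z\subset C[0,1]$ of functions with range $[0,1]$ that are not weakly monotone on any interval. It has a common modulus of continuity $\omega$ and positive distance from the monotone functions. Its oscillations on intervals of a given length are bounded below.
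* An increasing homeomorphism $h$ between intervals is *$Q$-regular* if adjacent intervals of equal length have images whose lengths have ratio at most $Q$. Such maps form a normal family, with $Q$-regular limits, when $h(0)$ and $\log(h(1)-h(0))$ are bounded [3].

A Jordan curve in a surface is a quasicircle if and only if it has *bounded turning*: the diameter of each small arc is $\lesssim$ the distance between its endpoints [20]. For a repelling curve this holds as soon as it holds on one arc, by iteration.

### 2.1. The dynamical system and its backward orbits

The map $G|_\Gamma$ is a covering, and the inverse branches of $G^n$ take $\Gamma$ to exponentially small arcs. Hence it is conjugate to $x\mapsto dx$ on $\mathbb T$ with $|d|\ge2$.

Let $\hat p=(p_0,p_1,\dots)$ be a backward orbit in $\Gamma$, so $Gp_{n+1}=p_n$. Let $\sigma$ be the shift, let $\rho_n$ be the local inverse of $G^n$ taking $p_0$ to $p_n$, and put $D_n:=DG(p_{n+1})^{-1}$.

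In case (D) the cocycle $(D_n)$ has a continuous dominated splitting [4]. Let $E^{ss}(\hat p)$ be its more strongly contracted line. Put $m:=1$, and let $P(\hat p)$ be a unit functional with kernel $E^{ss}(\hat p)$. In case (T) put $m:=2$ and $P:=\mathrm{Id}$. With $P_n:=P(\sigma^n\hat p)$, define $a_n\in GL_m(\mathbb R)$ by
$$P_{n+1}D_n=a_nP_n,\qquad a^{(n)}:=a_{n-1}\cdots a_0 .$$
In case (D) we have $|a^{(n)}|\asymp1/s_n(p_n)$.

Replacing $G$ by a suitable even iterate, we assume that $d\ge2$ and
$$\|D_n\|\le\tfrac14,\qquad\|a_n^{-1}\|\,\|D_n\|^{1+\alpha}\le\tfrac14.\tag{2.1}$$
We fix a $1$-periodic parametrisation $\gamma:\mathbb R\to\Gamma$, injective modulo $1$, with $G\gamma(x)=\gamma(dx)$. In case (T) we choose the iterate and $\gamma(0)$ so that $DG(\gamma(0))$ and its square have non-real eigenvalues.

### 2.2. Height functions

**Proposition 2.1.** *There is $\varepsilon>0$ such that*
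$$\pi_{\hat p}(z):=\lim_{n\to\infty}(a^{(n)})^{-1}P_n(\rho_nz-p_n)\tag{2.2}$$
*exists in $C^r(B_\varepsilon(p_0))$, uniformly in $\hat p$, and is a submersion. Moreover:*

(a) *$D\pi_{\hat p}(p_0)=P_0$ and $\pi_{\sigma\hat p}\circ\rho_1=a_0\pi_{\hat p}$. Up to sign, $\pi_{\hat p}$ depends continuously on $\hat p$ in $C^1$.*

(b) *In case (D), $|\rho_nz-\rho_nz'|\asymp|a^{(n)}|\,|\pi_{\hat p}(z)-\pi_{\hat p}(z')|+|z-z'|/S_n(p_n)$.*

(c) *If $q_0\in\Gamma\cap B_\varepsilon(p_0)$ and $q_n=\rho_nq_0$, then $\pi_{\hat q}\cong\pi_{\hat p}$ on the common domain.*

*Proof.* Write the inverse branch from $p_n$ to $p_{n+1}$ as $p_n+\varepsilon z\mapsto p_{n+1}+\varepsilon\phi_n(z)$, with $z$ in the unit disc. Then $\phi_n-D_n\to0$ uniformly in $C^r$ as $\varepsilon\to0$.

Consider the $C^r$ maps $u$ from the disc to $\mathbb R^m$ with $u(0)=0$ and $Du(0)=0$. Norm them by the $\alpha$-Hölder seminorm of $Du$ if $r<2$, and by $\|D^2u\|_{C^{r-2}}$ if $r\ge2$. The chain rule gives
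$$\|u\circ\phi_n\|\le(\|D_n\|^{1+\alpha}+o(1))\|u\|.$$
By (2.1), the operator $u\mapsto a_n^{-1}u\circ\phi_n$ has norm at most $1/2$ for small $\varepsilon$. The maps $u_n:=a_n^{-1}P_{n+1}\phi_n-P_n$ are bounded in this space. After scaling, consecutive terms in (2.2) differ by $(a^{(n)})^{-1}u_n\circ\phi_{n-1}\circ\dots\circ\phi_0$, which has norm $O(2^{-n})$. This proves convergence and (a). We may now decrease $\varepsilon$ further.

For (b), use near $p_n$ the coordinates $(u,v)$, where $u$ is the orthogonal projection to $E^{ss}(\sigma^n\hat p)$ and $v=\pi_{\sigma^n\hat p}$. On a small disc, $\rho_n$ becomes $(u,v)\mapsto(\Psi_n(u,v),a^{(n)}v)$. Let $B_n\asymp1/S_n(p_n)$ be its contraction on $E^{ss}(\hat p)$. Orbits approach the origin exponentially, so Hölder continuity of the derivatives gives $|\partial_u\Psi_n|\asymp B_n$. By domination,
$$|\partial_v\Psi_n|\lesssim\sum_{k<n}|a^{(k)}|B_n/B_k\lesssim|a^{(n)}|.$$
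The mean value theorem gives (b).

For (c), we have $\pi_{\hat p}(z)-\pi_{\hat p}(q_0)=\lim(a^{(n)})^{-1}P_n(\rho_nz-q_n)$. Here $P_n$ may be replaced by $\pm P(\sigma^n\hat q)$. This is trivial in case (T). In case (D) it follows from the continuity of $P$ and from $|\rho_nz-q_n|\lesssim|a^{(n)}|$. The resulting terms are linear images of the terms defining $\pi_{\hat q}$. Both limits are submersions, so the linear maps converge to an invertible one. ∎

In case (D) the level curves of $\pi_{\hat p}$ are the strong stable fibres.

Let $\mathbb Z_d$ be the compact ring of $d$-adic integers, whose elements we call *pasts*. Let $\xi_n$ be the residue of $\xi$ modulo $d^n$. The backward orbits of $\gamma(x)$ are
$$\hat p(\xi,x):=\big(\gamma((x+\xi_n)/d^n)\big)_{n\ge0},\qquad\xi\in\mathbb Z_d.$$
With $\hat p=\hat p(\xi,0)$, and the sign of $P(\hat p)$ chosen continuously in $\xi$, define the *height function*
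$$Z_\xi:\mathbb R\to\mathbb R^m,\qquad Z_\xi(x):=(a^{(n)})^{-1}\pi_{\sigma^n\hat p}\big(\gamma((x+\xi_n)/d^n)\big)\quad(n\text{ large}).$$
Put $\beta_{n,j}(x):=(x+j)/d^n$ for $n\ge0$ and $j\in\mathbb Z$. The intervals $\beta_{n,j}[0,1]$ are called *$d$-adic of level $n$*. Since $\sigma^n\hat p(d^n\xi+j,x)=\hat p(\xi,\beta_{n,j}x)$, parts (a) and (c) of Proposition 2.1 give the following.

**Proposition 2.2.**

(a) *Near each $x$ we have $Z_\xi=\Pi_\xi\circ\gamma$, where $\Pi_\xi\cong\pi_{\hat p(\xi,x)}$ depends continuously on $\xi$ in $C^1$.*

(b) *$Z_\xi\circ\beta_{n,j}=LZ_{d^n\xi+j}+\mathrm{const}$ with $L\in GL_m(\mathbb R)$. For bounded $j/d^n$, the singular values of $L$ are comparable to $1/s_n$, and in case (T) to $1/s_n$ and $1/S_n$, evaluated at $\gamma(j/d^n)$.*

(c) *$Z_\xi(0)=0$. In case (T), $Z_\xi$ is injective and $Z_\xi(x/d)=RZ_{d\xi}(x)$ with $R:=DG(\gamma(0))^{-1}$.*

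### 2.3. The shape of small arcs

Fix a small $\delta>0$ such that $\gamma$ maps intervals of length $\delta$ to sets of diameter less than $\varepsilon$. For a compact interval $J$, let $n(J)$ be the largest $n\ge0$ with $d^n|J|\le\delta$, or $0$ if there is none. Let $s(J)\le S(J)$ be the singular values of $DG^{n(J)}$ at $\gamma(\min J)$. Define the *area* and the *thickness* of $J$ by
$$A(J):=\frac1{s(J)S(J)},\qquad t(J):=\frac{s(J)}{S(J)}.$$
By bounded distortion of the Jacobian, $A$ is comparable on intersecting intervals of comparable length, and
$$A(\beta K)\asymp A(\beta[0,1])\,A(K)\qquad(\beta=\beta_{n,j},\ K\subset[0,2]).\tag{2.3}$$

If $|J|\le\delta$ and $n=n(J)$, there is for each $\xi$ a unit functional $e_J$ on $\mathbb R^m$ such that
$$|\gamma(x)-\gamma(y)|\asymp|e_JZ_\xi(x)-e_JZ_\xi(y)|+\frac{|\gamma(d^nx)-\gamma(d^ny)|}{S(J)}\qquad(x,y\in J).\tag{2.4}$$
In case (D) this is Proposition 2.1(b). In case (T) the left side is comparable to $|Z_\xi(x)-Z_\xi(y)|$, and we use the singular value decomposition of $L$ in Proposition 2.2(b).

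**Proposition 2.3.** *Either (D) holds, $Z_0$ is monotone and $\Gamma$ is a quasicircle, or*
$$\mathcal Z:=\{(eZ_\xi)^K:\ \xi\in\mathbb Z_d,\ |e|=1,\ K\subset\mathbb R\text{ a compact interval}\}$$
*is a rough family. In the second case*
$$\operatorname{diam}\gamma(K)\asymp\operatorname{osc}_KZ_\xi\asymp1/s(K),\qquad t(K)\asymp A(K)/(\operatorname{diam}\gamma(K))^2,\tag{2.5}$$
$$\operatorname{osc}_K(Z_\zeta-Z_\xi)=o(1)\operatorname{osc}_KZ_\xi\quad\text{as }\zeta-\xi\to0,\tag{2.6}$$
*uniformly for $K$ in a compact set. Moreover, in that case $\Gamma$ is a quasicircle if and only if $\inf_Jt(J)>0$.*

*Proof.* Suppose that $eZ_\xi$ is monotone on an interval. Choose an interior $d$-adic rational $x$ and compose with $\beta_{n,d^nx}$. The new pasts tend to $0$, so some $e'Z_0$ with $|e'|=1$ is monotone on $\mathbb R$. In case (T) this is impossible, because $e'Z_0(d^{-k})=e'R^kZ_0(1)$ takes both signs. In case (D) it gives bounded turning by (2.4).

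Otherwise no $eZ_\xi$ is monotone on an interval. Every past has the form $d^n\zeta+j$, so Proposition 2.2(b) can be used both to enlarge and to shrink intervals. Hence all members of $\mathcal Z$ arise from $K\subset[0,2]$ with $|K|\in[1/d,1]$, and $\mathcal Z$ is compact. Now (2.5) follows from Proposition 2.2(b) and (2.4). Proposition 2.2(a) gives $\operatorname{osc}_K(Z_\zeta-Z_\xi)=o(1)\operatorname{diam}\gamma(K)$, which is (2.6).

If $t$ is bounded below, (2.4) and (2.5) give bounded turning. Conversely, each small $J$ contains points $x,y$ with $|x-y|\gtrsim|J|$ and equal values of $e_JZ_0$. They satisfy $|\gamma(x)-\gamma(y)|\lesssim t(J)\operatorname{diam}\gamma([x,y])$. ∎

## 3. Quasisymmetric maps between rough arcs

This section uses no dynamics. Let $I$ be a compact interval with a metric $\operatorname{dist}$. For $J\subset I$, let $\operatorname{dist}_J$ be its restriction to $J$, transferred affinely to $[0,1]$ and scaled to diameter one.

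**Definition 3.1.** We call $I$ a *rough arc* if to each $J\subset I$ one can assign a member $Y_J$ of a fixed rough family and a number $t(J)\in(0,C]$ such that, for $x\ne y$,
$$\max\{C^{-1}|Y_J(x)-Y_J(y)|,\ c(|x-y|)\,t(J)\}\le\operatorname{dist}_J(x,y)\le C\big(|Y_J(x)-Y_J(y)|+t(J)\big).\tag{3.1}$$
Here $C$ is a constant and $c$ is a positive increasing function on $(0,1]$. We also require $\operatorname{dist}_J(x,y)\to0$ as $|x-y|\to0$, uniformly in $J$.

By (2.4) and Proposition 2.3, the short arcs of the curves in Theorem 2 are rough, with $Y_J=(e_JZ_0)^J$.

**Proposition 3.2.** *Let $h:I\to\tilde I$ be an increasing quasisymmetric homeomorphism between rough arcs.*

(a) *$h$ is $Q$-regular for some $Q$.*

(b) *$\tilde t(hJ)\asymp t(J)$ for all $J\subset I$.*

(c) *Suppose that $t(J_n)\to0$ and $(Y_{J_n},\tilde Y_{hJ_n},h^{J_n})\to(Y,\tilde Y,H)$. Then $\tilde Y\circ H=F\circ Y$, where $F$ is a homeomorphism of $[0,1]$ that is bi-Lipschitz on some interval.*

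*Proof.* For $K\subset J$, quasisymmetry gives
$$\frac{\operatorname{diam}hK}{\operatorname{diam}hJ}\le\eta\Big(\frac{2\operatorname{diam}K}{\operatorname{diam}J}\Big),\tag{3.2}$$
and similarly for $h^{-1}$. Here $K$ may be any subset. The two halves of $J$ have diameter comparable to that of $J$. Their images therefore have diameter comparable to that of $hJ$, and hence length comparable to $|hJ|$. This proves (a).

Consider a sequence as in (c), and use the index $n$ for all objects attached to $J_n$ and $hJ_n$. There are $x\ne y$ with $Y(x)=Y(y)$. For every such pair $\operatorname{dist}_n(x,y)\to0$, so $\widetilde{\operatorname{dist}}_n(h_nx,h_ny)\to0$ by (3.2). By (3.1), $\tilde t_n\to0$ and $\tilde Y(Hx)=\tilde Y(Hy)$. The same argument applies to $h^{-1}$. Thus $\tilde YH=FY$ for a bijection $F$, which is continuous by compactness.

Since $Y$ is not monotone, there are disjoint compact intervals $K,K'$ with $Y(K)\subset\operatorname{int}Y(K')$. The same inclusion holds for $\tilde YH$. So for large $n$,
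$$Y_n(K)\subset Y_n(K'),\qquad\tilde Y_nh_n(K)\subset\tilde Y_nh_n(K').$$
Given $x\in K$, choose $y\in K'$ with $\tilde Y_nh_n(y)=\tilde Y_nh_n(x)$. Then $\operatorname{dist}_n(x,y)\gtrsim t_n$, whereas $\widetilde{\operatorname{dist}}_n(h_nx,h_ny)\lesssim\tilde t_n$. By quasisymmetry and (3.1),
$$|Y_n(x)-Y_n(z)|\le t_n\quad\Longrightarrow\quad|\tilde Y_nh_n(x)-\tilde Y_nh_n(z)|\lesssim\tilde t_n.$$
By the intermediate value theorem, any $x,z\in K$ are joined in $K$ by at most $1+|Y_n(x)-Y_n(z)|/t_n$ such steps. Hence
$$|\tilde Y_nh_n(x)-\tilde Y_nh_n(z)|\lesssim\frac{\tilde t_n}{t_n}|Y_n(x)-Y_n(z)|+\tilde t_n\qquad(x,z\in K).$$
The symmetric inequality also holds. Taking $x,z$ with $Y(x)\ne Y(z)$ shows that $\tilde t_n\asymp t_n$. Letting $n\to\infty$ then shows that $F$ is bi-Lipschitz on $Y(K)$. This proves (c).

If (b) failed, the ratio would tend to $0$ or $\infty$ along some sequence, and one of the two thicknesses would tend to $0$. Passing to a convergent subsequence contradicts the preceding paragraph, applied to $h$ or $h^{-1}$. ∎

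## 4. Matchings

### 4.1. Outline and conventions

Let $\Gamma,\tilde\Gamma$ be as in Theorem 2. A quasisymmetric map between short arcs is given in the parameters by a homeomorphism $h$. Reversing $\tilde\gamma$ if necessary, we assume that $h$ is increasing. We fix $Q$ from Proposition 3.2.

A $Q$-regular map $H$ on an interval is a *matching* if, for some pasts $\xi,\tilde\xi$,
$$\tilde Z_{\tilde\xi}\circ H\cong Z_\xi .$$
It is a *scalar matching* if $\tilde e\tilde Z_{\tilde\xi}\circ H\cong eZ_\xi$ for some unit functionals $e,\tilde e$. In case (D) the two notions agree. We first show that matchings are isolated, which forces them to be virtual conjugacies. We then obtain a scalar matching by rescaling $h$. In case (T) we combine two scalar matchings into a matching.

We call $H$ *normalised* if $H(0)\in[0,1]$ and $H(1)-H(0)\in[1/\tilde d,1]$. A *renormalisation* of $H$ is a normalised map $\tilde\beta_{\tilde n,\tilde j}^{-1}\circ H\circ\beta_{n,j}$. Pasts and functionals are transformed according to Proposition 2.2(b), so both kinds of matching are preserved. The map $h$ is given the pasts $0,0$.

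To *zoom in at $x$* means to renormalise along $d$-adic intervals shrinking to $x$, and to pass to a subsequence along which maps, pasts and functionals converge. If $x$ is an interior point of the domain, the limit is defined on $\mathbb R$.

### 4.2. Discreteness

**Lemma 4.1.** *There are $N\ge2$ and $\varepsilon_0>0$ with the following property. Let $k$ be an increasing homeomorphism between intervals, with $k(x)\ne x$ and $k^N(x)$ defined. Let $K$ and $K^-$ be the intervals from $x$ to $k^N(x)$ and to $k^{N-1}(x)$. If $U=eZ_\xi$ or $U=Z_\xi$, then*
$$\operatorname{osc}_{K^-}(U\circ k-U)\ge\varepsilon_0\operatorname{osc}_KU.$$

*Proof.* By projecting in the direction of a diameter, we may assume that $U$ is real, and by scaling that $\operatorname{osc}_KU=1$. Let $\Delta$ be the left side, let $c:=U(kx)-U(x)$, and let $K_i$ be the interval from $k^ix$ to $k^{i+1}x$. Then
$$|U(k^iy)-U(y)-ic|\le N\Delta\qquad(y\in K_0,\ 0\le i<N).$$
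Some $K_i$ has length at most $|K|/N$. Therefore $\operatorname{osc}_{K_0}U\le\omega(1/N)+2N\Delta$. So $U$ is within $\omega(1/N)+3N\Delta$ of the monotone step function with value $U(x)+ic$ on $K_i$.

Let $c_0>0$ be the distance from $\mathcal Z$ to the monotone functions. It suffices to take $N$ with $\omega(1/N)\le c_0/2$ and $\varepsilon_0:=c_0/(6N)$. ∎

**Proposition 4.2.** *Let matchings $H_n$ converge locally uniformly to a homeomorphism $H$ on an open interval $J$. Then $H$ is a matching, and on each compact subset of $J$ we have $H_n=H$ for large $n$.*

*Proof.* It suffices to argue along a subsequence of an arbitrary subsequence. Write $\tilde Z_{\tilde\xi_n}H_n=M_nZ_{\xi_n}+\mathrm{const}$, and assume that the pasts converge to $\xi,\tilde\xi$. No height function maps an interval into an affine hyperplane. Hence $M_n\to M\in GL_m(\mathbb R)$ and $\tilde Z_{\tilde\xi}H=MZ_\xi+\mathrm{const}$.

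The maps $k_n:=H^{-1}H_n$ tend to the identity, and
$$M(Z_\xi k_n-Z_\xi)=(\tilde Z_{\tilde\xi}-\tilde Z_{\tilde\xi_n})H_n+(M_nZ_{\xi_n}-MZ_\xi)+\mathrm{const}.$$
Suppose that $k_n$ moves a point of a given compact set. For large $n$, the intervals $K,K^-$ of Lemma 4.1 exist and stay in a compact subset of $J$. Since $H_nK^-\subset HK$, (2.6) shows that the right side has oscillation $o(1)\operatorname{osc}_KZ_\xi$ on $K^-$. This contradicts Lemma 4.1. ∎

**Proposition 4.3.** *Two matchings on an open interval that agree on a subinterval are equal.*

*Proof.* Suppose that $H_1=H_2$ on one side of an interior point $x_0$. It suffices to show that they agree near $x_0$. Zoom in at $x_0$ for $H_1$, and apply the same affine maps to $H_2$. By $Q$-regularity, both sequences converge along a subsequence to matchings $H_1^*,H_2^*$ on $\mathbb R$ that agree on a half-line.

These limits have the same pasts $\xi,\tilde\xi$, because differences of pasts have been multiplied by high powers of $d$ and $\tilde d$. Thus $k:=(H_1^*)^{-1}H_2^*$ satisfies $Z_\xi k\cong Z_\xi$. As $k$ is the identity on a half-line, in fact $Z_\xi k=Z_\xi$. Lemma 4.1 gives $k=\mathrm{id}$. By Proposition 4.2 the two sequences eventually coincide on $[-1,2]$, so $H_1=H_2$ near $x_0$. ∎

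**Proposition 4.4.** *Every matching $H$ on $\mathbb R$ is affine. After multiplying it by a power of $\tilde d$, there are integers $p,q,l,k\ge1$ and $j$ with*
$$H(x+p)=H(x)+q,\qquad H(d^lx)=\tilde d^kH(x)+j.\tag{4.1}$$
*In particular it induces a virtual conjugacy $\mathbb R/p\mathbb Z\to\mathbb R/q\mathbb Z$.*

*Proof.* The normalised matchings on $\mathbb R$ form a compact set. By Propositions 4.2 and 4.3 it is discrete, hence finite.

Let $\mathcal B$ be the group of maps $y\mapsto\tilde d^ky+c$ with $k\in\mathbb Z$ and $c\in\mathbb Z[1/\tilde d]$. A matching remains one after post-composition with an integer translation, with $y\mapsto\tilde dy$, or with $y\mapsto(y+i)/\tilde d$ where $i\equiv\tilde\xi\pmod{\tilde d}$. So every matching on $\mathbb R$ is taken to a normalised one by an element of $\mathcal B$.

Apply the pigeonhole principle to the matchings $H(x+i)$, $i\ge0$. We find $p\ge1$ and $B\in\mathcal B$ with $H(x+p)=BH(x)$. Since $B$ has no fixed point, it is a translation by some $q>0$. The same principle, applied to $H(x/d^i)$, gives the second equation in (4.1) with $l\ge1$, $k\in\mathbb Z$ and $j\in\mathbb Z[1/\tilde d]$.

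Comparing the two equations gives $d^l=\tilde d^k$. The bounded function $u(x):=H(x)-qx/p$ then satisfies $u(d^lx)=d^lu(x)+j$, so it is constant. Multiplication by a power of $\tilde d$ makes $q$ and $j$ integers. ∎

### 4.3. Construction of a scalar matching

**Proposition 4.5.** *Some limit of renormalisations of $h$ is, with the limiting pasts, a scalar matching $H_0$ on $[0,1]$ such that*
$$\tilde A(H_0K)\asymp A(K)\qquad(K\subset[0,1]).\tag{4.2}$$

*Proof.* No arc of $\Gamma$ has bounded turning. So the domain of $h$ contains shrinking intervals $J_n$ with $t(J_n)\to0$. By (2.5) we may take them $d$-adic, say $J_n=\beta_n[0,1]$. Renormalise along them and pass to a limit $H$. Proposition 3.2(c) gives functions $U=eZ_\xi$ and $\tilde U=\tilde e\tilde Z_{\tilde\xi}$ with $\tilde UH=FU$ on $[0,1]$, where $F$ is bi-Lipschitz on some interval.

Fix $K\subset[0,1]$. For large $n$, (3.1) gives $\operatorname{diam}\gamma(\beta_nK)/\operatorname{diam}\gamma(J_n)\asymp\operatorname{osc}_KU$. By (2.3) and (2.5),
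$$t(\beta_nK)/t(J_n)\asymp A(K)/(\operatorname{osc}_KU)^2.$$
The same holds for the second curve. Proposition 3.2(b) therefore yields, with constants independent of $K$,
$$\frac{A(K)}{(\operatorname{osc}_KU)^2}\asymp\frac{\tilde A(HK)}{(\operatorname{osc}_{HK}\tilde U)^2}.\tag{4.3}$$

Choose $x$ such that $F$ has a finite non-zero derivative at $U(x)$, and zoom in at $x$ along intervals $\beta_i[0,1]$. The rescalings of $F$ become affine, so the limit $H_0$ is a scalar matching. Divide (4.3) for $\beta_iK$ by (4.3) for $\beta_i[0,1]$. The two ratios of oscillations have the same positive limit, and (2.3) gives (4.2). A diagonal argument shows that $H_0$ is a limit of renormalisations of $h$. ∎

Let $\mathcal S$ be the closure of the set of all renormalisations of $H_0$ along $d$-adic subintervals of $[0,1]$. Its elements are quintuples $(H,\xi,e,\tilde\xi,\tilde e)$, where $H$ is a scalar matching on $[0,1]$. The set $\mathcal S$ is compact, and each element has a renormalisation in $\mathcal S$ along any $d$-adic subinterval. By (2.3), estimate (4.2) holds uniformly on $\mathcal S$.

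### 4.4. The twisting case

Assume (T). The estimate (2.6) can fail for the scalar functions $eZ_\xi$, since $e$ may nearly annihilate the long direction of an arc. We first find points at which this does not happen.

For a $d$-adic interval $K=\beta[0,1]$, let $L(\xi,K)$ be the matrix in Proposition 2.2(b). For $U=eZ_\xi$ with $|e|=1$, put
$$\theta_U(K):=\frac{|\det L(\xi,K)|}{|eL(\xi,K)|^2}\asymp\frac{A(K)}{(\operatorname{osc}_KU)^2},\qquad\Sigma_U(x):=\sum_{n\ge0}\theta_U(K_n(x)).$$
Here $K_n(x)$ are the nested $d$-adic intervals containing $x$. If there are two choices, we take the smaller sum. With $U_\beta$ denoting the renormalised function, we have
$$\theta_U(\beta K')=\theta_U(\beta[0,1])\,\theta_{U_\beta}(K').\tag{4.4}$$

We shall use two facts. The powers of $R$ have bounded eccentricity, and the lines spanned by $e,eR,eR^2$ make angles bounded below uniformly in $e$. Also, since $\inf t=0$, there are $d$-adic intervals $K_*\subset[0,1]$ for which $L_*:=L(0,K_*)$ has arbitrarily small $t_*:=|\det L_*|/\|L_*\|^2$.

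**Lemma 4.6.** *Uniformly in $\xi$ and $e$:*

(a) *$\operatorname{osc}_KZ_\xi\lesssim\Sigma_U(x)\operatorname{osc}_KU$ whenever $x\in K\subset[0,2]$.*

(b) *For every $i$ there is $C_i$ such that each $d$-adic interval of level $i$ in $[0,1]$ contains a point with $\Sigma_U\le C_i$.*

*Proof.* (a) Put $L_n:=L(\xi,K_n(x))$, $v_n:=eL_n$ and $u_n:=e^\perp L_n$. Choose $c_n$ minimising $|u_n-c_nv_n|$. The minimum is $|\det L_n|/|v_n|$. The matrices $L_n^{-1}L_{n+1}$ and their inverses are bounded, so $|c_{n+1}-c_n|\lesssim\theta_U(K_n(x))$. Summing gives $\|L_n\|\lesssim\Sigma_U(x)|v_n|$. This is the claim for $K=K_n(x)$. The general case follows because oscillations on intersecting intervals of comparable length are comparable.

(b) We have $L(\xi,d^{-k}K_*)=R^kL(d^k\xi,K_*)$, and the last factor tends to $L_*$. For large $k$, one of the intervals $d^{-k}K_*$ and $d^{-k-1}K_*$ therefore has $\theta_U\lesssim t_*$. Choose $K_*$ so that this value is less than $1/2$. By compactness in $(\xi,e)$, an interval with $\theta_U<1/2$ exists at a bounded level. Start in the given interval of level $i$ and repeat this choice. By (4.4), the terms of $\Sigma_U$ decay geometrically along the resulting sequence. ∎

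**Proposition 4.7.** *In case (T) there is a matching on $[0,1]$.*

*Proof.* *Step 1: infinitely many functionals.* Let $E$ be the set of lines $\mathbb Re$ that occur in $\mathcal S$ with $\xi=0$. Zooming in at $0$ shows that $E\ne\emptyset$, and $E$ is invariant under $R$.

Let $\mathbb Re\in E$. At least two of the functionals $e,eR,eR^2$ have images under $L_*$ of norm $\gtrsim\|L_*\|$. The angle between these two images is $\asymp t_*$. Renormalise the corresponding elements of $\mathcal S$ along $K_*$, and then zoom in at $0$. The pasts tend to $0$ and the angle changes by a bounded factor. Thus $E$ contains arbitrarily close distinct lines, and is infinite.

*Step 2: agreement on a large set.* By compactness, there are arbitrarily close elements $(H_i,0,e_i,\tilde\xi_i,\tilde e_i)\in\mathcal S$, $i=1,2$, with $e_1,e_2$ independent. Put $U_i:=e_iZ_0$. Let $\tilde U_i\cong\tilde e_i\tilde Z_{\tilde\xi_i}$ be scaled so that $\tilde U_iH_i=U_i$. Let
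$$X:=\{x\in[\tfrac18,\tfrac78]:\Sigma_{U_1}(x)\le C_2+1\}.$$

For $x\in X$, the corresponding sum for $\tilde e_1\tilde Z_{\tilde\xi_1}$ at $H_1x$ is also bounded. Indeed, by $Q$-regularity each $\tilde d$-adic interval at $H_1x$ has length comparable to some $H_1K_n(x)$, with each $n$ used boundedly often. The corresponding terms are comparable by (4.2). Lemma 4.6(a) now gives
$$\operatorname{osc}_KZ_0+\operatorname{osc}_{H_1K}\tilde Z_{\tilde\xi_1}\lesssim\operatorname{osc}_KU_1\qquad\text{if }K\subset[0,1]\text{ meets }X.\tag{4.5}$$

The map $k:=H_1^{-1}H_2$ is close to the identity, and
$$U_1k-U_1=(\tilde U_1-\tilde U_2)H_2+(U_2-U_1).$$
Suppose that $k$ moves some $x\in X$, and form $K,K^-$ as in Lemma 4.1. By (2.6) and (4.5), the right side has oscillation less than $\varepsilon_0\operatorname{osc}_KU_1$ on $K^-$, provided the two elements were chosen close enough. This contradicts the lemma. Hence $H_1=H_2$ on $X$.

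*Step 3: passage to an interval.* Choose $x_0\in[\frac14,\frac34]$ with $\Sigma_{U_1}(x_0)\le C_2$. Both equations $\tilde U_iH_1=e_iZ_0$ hold on $X$, and $\tilde\Pi_{\tilde\xi_1}$ is a chart. So there is a $C^r$ map $\Psi$ with
$$Z_0=\Psi\circ\tilde Z_{\tilde\xi_1}\circ H_1\quad\text{on }X\text{ near }x_0.$$
Zoom in at $x_0$ along $K_n(x_0)=\beta_n[0,1]$. Denote the renormalisations of $H_1$ by $H^{(n)}$, their pasts by $\zeta_n,\tilde\zeta_n$, and the matrices from Proposition 2.2(b) by $L_n,\tilde L_n$. Taylor's formula for $\Psi$ gives matrices $M_n$ and vectors $c_n$ with
$$Z_{\zeta_n}=M_n\tilde Z_{\tilde\zeta_n}H^{(n)}+c_n+O\big(\|L_n^{-1}\|\,\|\tilde L_n\|^{1+\alpha}\big)\quad\text{on }X_n:=[0,1]\cap\beta_n^{-1}X.$$
By (4.5), $\|\tilde L_n\|\lesssim\|L_n\|$, so the error tends to $0$ by bunching.

Since $\theta_{U_1}(K_n(x_0))\to0$, (4.4) and Lemma 4.6(b) show that, for each $i$, the set $X_n$ eventually meets every $d$-adic interval of level $i$ in $[0,1]$. Neither limit curve lies in a line. Hence $M_n$ converges to an invertible matrix, and $\lim H^{(n)}$ is a matching on $[0,1]$. ∎

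### 4.5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* A locally bi-Lipschitz virtual conjugacy clearly gives quasisymmetrically equivalent arcs. Conversely, Propositions 4.5 and 4.7 give a matching on $[0,1]$. Zooming in at an interior point gives a matching $H$ on $\mathbb R$. By Proposition 4.4 it yields a virtual conjugacy, locally of the form $f=\tilde\gamma H\gamma^{-1}$. By (4.1), it suffices to check each asserted regularity property of $f$ or $f^{-1}$ on one arc.

In case (T), $f$ is locally the restriction of $\tilde\Pi_{\tilde\xi}^{-1}\circ(\text{affine})\circ\Pi_\xi$, which is a $C^r$ diffeomorphism.

In case (D), the zoomed matching restricts to an element of $\mathcal S$ and so satisfies (4.2). By (2.4) and (2.5), for close $x<y$,
$$|\gamma(x)-\gamma(y)|\asymp|Z_\xi(x)-Z_\xi(y)|+\frac{A([x,y])}{\operatorname{osc}_{[x,y]}Z_\xi}.$$
Both terms are preserved by $H$ up to bounded factors, so $f$ is locally bi-Lipschitz.

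Suppose in addition that $\Gamma$ is non-integrable. Consider the set of $\zeta$ for which $Z_\zeta\cong\tilde Z_{\tilde\zeta}H$ for some $\tilde\zeta$. It is closed, and by (4.1) it is invariant under adding $p$. It therefore contains the open set $\xi+p\mathbb Z_d$.

Take pasts $\zeta_1,\zeta_2$ with different strong stable directions at some point. The pasts $d^n\zeta_i+j$ have the same property, and they lie in $\xi+p\mathbb Z_d$ for suitable $n,j$. For such a pair, $(\Pi_{\zeta_1},\Pi_{\zeta_2})$ is a $C^r$ chart near a point of $\Gamma$. Its composition with $f^{-1}$ is an affine image of $(\tilde\Pi_{\tilde\zeta_1},\tilde\Pi_{\tilde\zeta_2})$. Thus $f^{-1}$ has local $C^r$ extensions. By symmetry so does $f$, if $\tilde\Gamma$ is non-integrable.

The composition of two such extensions fixes an arc of $\Gamma$ pointwise. Its derivative is the identity on that arc, since otherwise a subarc would lie in a $C^1$ curve and have bounded turning. So the extensions are local diffeomorphisms. ∎

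*Proof of Theorem 1.* A conjugacy $\Phi$ as in part 2 preserves bounded orbits. It therefore maps graph to graph, which gives part 1.

For the converse, write $\gamma(x)=(\psi(x),W(\psi(x)))$. The derivative of the $n$-th iterate of (1.1) is triangular, with $S_n\asymp|(\tau^n)'|$ and $s_n\asymp1/\lambda^n$. So the graph is of class (D), the vertical direction is transverse to $E^{ss}$, and $|\psi(K)|\asymp1/S(K)$. Each term in (2.2) is affine in $y$. Hence locally
$$Z_\xi\circ\psi^{-1}=a_\xi W+c_\xi,\qquad a_\xi,c_\xi\in C^r,\quad a_\xi\ne0.\tag{4.6}$$
By the functional equation $W=g+\lambda\cdot W\circ\tau$, the function $W$ is not $C^1$ on any interval.

We claim that the graph is not a quasicircle. Otherwise, since $\inf t=0$, Proposition 2.3 shows that $Z_0\psi^{-1}$ is monotone, and so differentiable at some point $\psi(x)$. On the $d$-adic intervals $K\ni x$ we then have $\operatorname{osc}_KZ_0\lesssim1/S(K)=o(1/s(K))$. By Proposition 2.2(b), some $Z_\zeta$ is constant on $[0,1]$. This contradicts (4.6). The same applies to $\tilde W$.

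Now let $H$ be the matching from the proof of Theorem 2, and put $\varphi:=\tilde\psi H\psi^{-1}$. It conjugates lifts of iterates of $\tau$ and $\tilde\tau$. Since $|\psi(K)|\asymp A(K)/\operatorname{osc}_KZ_\xi$, it is bi-Lipschitz.

We use the argument of Shub and Sullivan [19]. A $C^r$ expanding circle map has a unique absolutely continuous invariant probability, whose density is positive and $C^{r-1}$. The map $\varphi$ carries one such measure to the other. Comparing distribution functions shows that $\varphi$ is a $C^r$ diffeomorphism.

By (4.6), locally $\tilde W\circ\varphi=aW+c$ with $a,c\in C^r$ and $a\ne0$. Such coefficients are unique, because $W$ is nowhere $C^1$. Thus $a$ and $c$ are globally defined on $\mathbb R/p\mathbb Z$, and they define $\Phi$. The maps $\Phi G^l$ and $\tilde G^k\Phi$ agree on the graph and are affine in $y$ with $C^r$ coefficients. By the same uniqueness they are equal. ∎

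## 5. Curves without crossing points

Let $\Gamma$ be dominated and without crossing points. This means that no $Z_\xi-Z_\xi(x)$ is $\le0$ on one side of $x$ and $\ge0$ on the other, near $x$. In particular $Z_0$ is not monotone, so $\Gamma$ is not a quasicircle.

**Lemma 5.1.** *Let $Y$ be an affine reparametrisation of some $Z_\xi$. Let $k$ be an increasing homeomorphism of $\mathbb R$ such that*
$$Y(kx)=Y(ky)\iff Y(x)=Y(y).$$
*If $k-\mathrm{id}$ is bounded, or vanishes on a half-line, then $k=\mathrm{id}$.*

*Proof.* We have $Yk=FY$ for a homeomorphism $F$ of $Y(\mathbb R)$. Replacing $k$ by $k^2$, we may assume that $F$ is increasing. In the second case we may assume by symmetry that the half-line is a left one. Equicontinuity of $\mathcal Z$ shows that $Y$ is unbounded on every half-line.

Suppose that $|k-\mathrm{id}|\le C$. Since $\mathcal Z$ is rough, every sufficiently long interval contains an interval $[a,b]$ on which $Y$ or $-Y$ attains its maximum only at distance greater than $C$ from $a$ and $b$. Say it is $Y$, with maximum $y$. Then $F^{\pm1}(y)\le y$, so $F(y)=y$. Hence $k$ preserves the set of maximisers and fixes its least element. So in this case the fixed points of $k$ are unbounded in both directions.

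Next we show, in either case, that $\{k\ne\mathrm{id}\}$ has no bounded component. Let $(a,b)$ be one. Each $k$-orbit in it runs from one endpoint to the other, and its image under $Y$ is a monotone $F$-orbit. As $Y$ is not constant, $Y((a,b))$ is the open interval $(y_0,y_1)$ between $Y(a)$ and $Y(b)$. This interval is a component of $\{F\ne\mathrm{id}\}$.

Choose a fixed point $a'<a$ with $Y([a',b])\not\subset[y_0,y_1]$. Say $Y$ exceeds $y_1$ there. Every point of $[a',b]$ with value in $(y_0,y_1)$ is moved by $k$. So it lies in a component of $\{k\ne\mathrm{id}\}$ whose image is exactly $(y_0,y_1)$. By uniform continuity there are finitely many such components in $[a',b]$. Hence $\{Y<y_1\}$ has finite boundary in $[a',b]$. Since $\{Y<y_1\}$ and $\{Y>y_1\}$ both meet $[a',b]$, some boundary point has $Y<y_1$ on one side and $Y\ge y_1$ on the other. This is a crossing point, a contradiction.

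The only remaining possibility is $\{k\ne\mathrm{id}\}=(a,\infty)$. Then $F$ is the identity on $Y((-\infty,a])$, while for $x>a$ the $F$-orbit of $Y(x)$ accumulates at $Y(a)$. So the intervals $Y((-\infty,a])$ and $Y([a,\infty))$ meet only in $Y(a)$, and $a$ is a crossing point. ∎

Put $\Delta_Z(x,y):=|Z(x)-Z(y)|/\operatorname{osc}_{[x,y]}Z$. We say that a sequence of maps $k_n$ *preserves the levels of $Z$ asymptotically* if
$$\Delta_Z(x_n,y_n)\to0\iff\Delta_Z(k_nx_n,k_ny_n)\to0$$
for all bounded sequences $x_n<y_n$, and along all subsequences.

**Lemma 5.2.** *Let $Q$-regular maps $k_n$ converge to the identity locally uniformly on $\mathbb R$ and preserve the levels of $Z_\xi$ asymptotically. Then $k_n=\mathrm{id}$ on $[-1,2]$ for large $n$.*

*Proof.* Suppose not, and pass to a subsequence. Put $u_n:=|k_n-\mathrm{id}|$, $\varepsilon_n:=\max_{[-2,3]}u_n$ and $T_n:=\varepsilon_n^{-1/2}$. Start at a point $x\in[-1,2]$ with $u_n(x)>0$. As long as there is $y$ with $|y-x|\le T_nu_n(x)$ and $u_n(y)>2u_n(x)$, replace $x$ by $y$. The total distance travelled is at most $2T_n\varepsilon_n\to0$. So the process stops at a point $x_n$. Put $r_n:=u_n(x_n)$.

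The maps $v\mapsto(k_n(x_n+r_nv)-x_n)/r_n$ subconverge to a homeomorphism $k$ of $\mathbb R$ with $|k-\mathrm{id}|\le2$ and $|k(0)|=1$. By Proposition 2.2(b), the functions $Z_\xi(x_n+r_nv)$ subconverge, after affine changes of values, to an affine reparametrisation $Y$ of a height function. The hypothesis gives $Y(kx)=Y(ky)\iff Y(x)=Y(y)$. This contradicts Lemma 5.1. ∎

*Proof of Theorem 3.* The statement is local, so let $h$ be as in Section 4. Bounded turning is a quasisymmetric invariant, so $\tilde\Gamma$ is not a quasicircle. In case (D), $t(J)\to0$ as $|J|\to0$. Hence (3.1) and (3.2) give, whenever $|x_n-y_n|\to0$,
$$\Delta_{Z_0}(x_n,y_n)\to0\iff\Delta_{\tilde Z_0}(hx_n,hy_n)\to0.\tag{5.1}$$

By Proposition 4.5 and a further zoom, some renormalisations $h_n$ of $h$ converge, with their pasts, to a matching $H$ on $\mathbb R$ with pasts $\xi,\tilde\xi$. This $H$ is affine and has the regularity established in Section 4.5. By (5.1) and (2.6), the maps $H^{-1}h_n$ preserve the levels of $Z_\xi$ asymptotically. Lemma 5.2 shows that on some interval $h$ equals
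$$h_*:=\tilde\beta\circ H\circ\beta^{-1},$$
with $\beta=\beta_{n,j}$ and $\tilde\beta=\tilde\beta_{\tilde n,\tilde j}$.

The map $h_*$ is affine and is locally bi-Lipschitz for the metrics of the curves. So $k:=h_*^{-1}h$ is $Q$-regular and locally quasisymmetric, and it is the identity on an interval. Suppose that $k$ is the identity on one side of an interior point $x_0$. Put $k_n:=\beta_n^{-1}k\beta_n$, where $\beta_n[0,1]$ shrinks to $x_0$. Along a subsequence the pasts converge to some $\zeta$, and $k_n$ converges to a map that is the identity on a half-line.

By (5.1) for $k$, and (2.6), the $k_n$ preserve the levels of $Z_\zeta$ asymptotically. Lemma 5.1 shows that their limit is the identity. Lemma 5.2 then shows that $k=\mathrm{id}$ near $x_0$. Hence $h=h_*$ throughout its domain. Since $\beta^{-1}$ lifts an iterate of $G$ and $\tilde\beta$ lifts an inverse branch of an iterate of $\tilde G$, the theorem follows. ∎

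## 6. The classical Weierstrass function

Let $b>1$ be real and put $\vartheta:=-\log\lambda/\log b\in(0,1)$. For $N\in\{0,1,\dots,\infty\}$ and arbitrary phases $\phi$, let
$$V_{N,\phi}(x):=\sum_{n\ge-N}\lambda^n\big(\cos(2\pi b^nx+\phi_n)-\cos\phi_n\big),\qquad V_\phi:=V_{\infty,\phi}.$$
These functions form a compact family for locally uniform convergence. For every $x$ and $k\ge0$ there are phases $\phi'$ with
$$\lambda^{-k}\big(V_{N,\phi}(x+b^{-k}v)-V_{N,\phi}(x)\big)=V_{N+k,\phi'}(v).\tag{6.1}$$
On $(0,\infty)$, the distributional Fourier transform of $V_\phi$ is
$$\tfrac12\sum_{n\in\mathbb Z}\lambda^ne^{i\phi_n}\delta_{b^n}.\tag{6.2}$$

**Lemma 6.1.** *Over an interval of length at most one, the graph of $W_{\lambda,b,\theta}$ is a rough arc with $Y_J=(W_{\lambda,b,\theta})^J$ and $t(J)=|J|^{1-\vartheta}$.*

*Proof.* If some $V_{N,\phi}$ were monotone on an interval, it would be differentiable at some point. Since $\lambda b>1$, (6.1) would give $V_{\phi'}\equiv0$ in the limit, contradicting (6.2). So the functions $(V_{N,\phi})^{[0,u]}$ with $1/b\le u\le1$ form a rough family. By (6.1) it contains every $Y_J$, and $\operatorname{osc}_JW_{\lambda,b,\theta}\asymp|J|^\vartheta$. This gives Definition 3.1. ∎

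*Proof of Theorem 4, part 1.* Changing the signs of the phases if necessary, we may assume that the induced map $h$ of base intervals is increasing. Proposition 3.2(b) gives $|hJ|^{1-\tilde\vartheta}\asymp|J|^{1-\vartheta}$. Summing $|hJ|$ over fine equipartitions shows that $\vartheta=\tilde\vartheta$. Hence $h$ is bi-Lipschitz.

Apply Proposition 3.2(c) to intervals shrinking to a point of differentiability of $h$. The limit $H$ is the identity. So on some interval $\tilde V_{\tilde\phi}(av)=F(V_\phi(v))$, with $a>0$. Choose an interior point $v_0$ such that $F$ has a finite non-zero derivative at $V_\phi(v_0)$. Rescale both sides at $v_0$ using (6.1). A subsequence gives, with new phases and a new $a>0$,
$$\tilde V_{\tilde\phi}(av)=cV_\phi(v)\qquad(v\in\mathbb R).$$
The factor $c$ is finite and non-zero, because neither compact family contains the zero function. By (6.2), $a\tilde b^{\mathbb Z}=b^{\mathbb Z}$. Thus $b=\tilde b$, and then $\lambda=\tilde\lambda$. ∎

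*Proof of Theorem 4, part 2.* We have $W(-x)=W(x)$ and $W(bx)=(W(x)-\cos2\pi x)/\lambda$. If $2c\in\mathbb Z[1/b]$, one of the functions $W(x+c)\pm W(x)$ is a trigonometric polynomial. So all the listed maps are bi-Lipschitz on the graph.

For the converse, take $\gamma(x)=(x,W(x))$. In (2.2) the horizontal component contributes $O((\lambda b)^{-n})$, and the vertical component gives
$$Z_\xi\cong V_\phi,\qquad\phi_n=0,\quad\phi_{-n}=2\pi(\xi\bmod b^n)/b^n\quad(n\ge0).$$

We check that there is no crossing point. Otherwise, rescaling by (6.1) gives some $V_\phi$ that is $\le0$ on $(-\infty,0]$ and $\ge0$ on $[0,\infty)$; a change of sign can be absorbed in the phases. Averaging over $[x-\frac1{2b},x+\frac1{2b}]$ turns the terms with $n\ge1$ into constants. The average is therefore
$$\bar V(x)=\varsigma\cos(2\pi x+\phi_0)+\ell(x),\qquad\varsigma=\frac{\sin(\pi/b)}{\pi/b},\quad\operatorname{Lip}\ell\le\frac{2\pi}{\lambda b-1}.$$
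Let $x_-$ be the last maximum of the cosine in $(-\infty,-\frac1{2b}]$, and let $x_+$ be its first minimum in $[\frac1{2b},\infty)$. Then $x_+-x_-$ lies in $\frac12+\mathbb Z$ and is less than $2+1/b$, so it is at most $3/2$. Hence
$$0\le\bar V(x_+)-\bar V(x_-)\le-2\varsigma+\frac{3\pi}{\lambda b-1}.$$
But $\lambda b\ge6$ forces $b\ge7$, so $2\varsigma>1.9>3\pi/5$. This is a contradiction.

By the proof of Theorem 3, every quasisymmetric embedding is, up to reflection, locally induced by $\tilde\beta H\beta^{-1}$, where $H(x)=ax+c$ is a matching on $\mathbb R$. Thus $V_{\tilde\phi}(ax+c)\cong V_\phi(x)$, with $\phi_n=\tilde\phi_n=0$ for $n\ge0$. By (6.2), $a\in b^{\mathbb Z}$ and $e^{2\pi ib^nc}$ is real for large $n$. So $2c\in\mathbb Z[1/b]$. The maps $\beta,\tilde\beta$ belong to the listed group, and a locally affine map of an interval is affine. This completes the proof. ∎

**Remark 6.2.** Let $b\ge2$ be an integer, $1/b<\lambda<2/(b+1)$ and $W(x)=\sum_{n\ge0}\lambda^n\sin2\pi b^nx$. The corresponding sum $V$ over all $n\in\mathbb Z$ differs from $W$ by a Lipschitz function. It is odd and satisfies $V(bx)=V(x)/\lambda$. On $[\frac1{4b},\frac14]$ we have
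$$V\ge\frac\lambda{\lambda b-1}-\frac\lambda{1-\lambda}>0.$$
Hence $V(x)\asymp x^\vartheta$ for $x>0$. For small $x<0<y$, the corresponding points of the graph are at distance $\asymp|x|^\vartheta+y^\vartheta$. So the map equal to $x$ for $x\le0$ and to $bx$ for $x\ge0$ is bi-Lipschitz on the graph. It is not affine near $0$, whereas every virtual conjugacy is affine in the parameters, as in Proposition 4.4. Thus Theorem 3 fails for this graph, although Theorem 1 applies.
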